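\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Fnd}{\mathrm{Fnd}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\ttbar}{(\tau,\overline{\tau})}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{The non-degeneracy of Enriques surfaces via reduction modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moschetti, Rota, and Schaffler determined by computer the non-degeneracy invariant of the $155$ families of $\ttbar$-generic Enriques surfaces, and proved that this invariant does not increase under specialization. We give short proofs of both theorems, with no machine computation. The method applies to every complex Enriques surface: the invariant equals $10$ unless Nikulin's root invariant has a component of type $D_7$, $D_8$, $D_9$, $E_7$, or $E_8$, when it equals $9$, $8$, $7$, $7$, or $4$, respectively. We also show that it determines its Fano and Mukai refinements.
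\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a complex Enriques surface. Its \emph{non-degeneracy invariant} $\nd(Y)$, due to Cossec and Dolgachev \cite{CD89}, is the largest size of a collection of half-fibers on $Y$ in which any two have intersection number $1$. It is at most $10$, and it is at least $4$ by \cite{MMV}.

Brandhorst and Shimada \cite{BS22} computed the automorphism groups, smooth rational curves, and elliptic fibrations of the $155$ families of $\ttbar$-generic Enriques surfaces. From these data, Moschetti, Rota, and Schaffler obtained lower bounds for $\nd$ by a computer search, family by family \cite{MRS24}. In \cite{MRS25} they proved the missing upper bounds with a second search. It runs through thousands of Fano and Mukai polarizations, taken from Enriques surfaces with finite automorphism group, and finds curves contracted by each.

\subsection{Main results}
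We give new proofs of the two main results of \cite{MRS25}. They include the statements about the Fano and Mukai non-degeneracy invariants $\Fnd$ and $\Mnd$, recalled in Section~\ref{sec:FM}.

\begin{theorem}[{\cite[Theorems~1.4 and~1.6]{MRS25}}]\label{thm:generic}
Let $Y_i$ be a $\ttbar$-generic Enriques surface belonging to row $i$ of \cite[Table~1]{BS22}. For the following $i$, the three invariants $\nd$, $\Fnd$, $\Mnd$ of $Y_i$ take the value shown:
\[
\begin{array}{c|c|c|c|c}
i&145,172&85,122,123,159,176,184&143,144,171&84,121,158\\ \hline
\text{value}&4&7&8&9
\end{array}
\]
For every other $i$ we have $\nd(Y_i)=\Fnd(Y_i)=10$ and $\Mnd(Y_i)=9$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorems~1.1 and~1.6]{MRS25}}]\label{thm:family}
Let $\mathcal Y\to T$ be a smooth projective family of Enriques surfaces over a Noetherian $\bC$-scheme, and let $0\in T(\bC)$. Then $\nd(Y_0)\leq\nd(Y_t)$ for all $t\in T(\bC)$ in a Zariski open neighborhood of $0$. The same holds for $\Fnd$ and $\Mnd$.
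\end{theorem}

In \cite{MRS25} this is proved for $T$ irreducible and $t$ very general. We deduce Theorem~\ref{thm:generic} from a formula valid for all Enriques surfaces. It involves the ADE root system $\Sigma_Y$ underlying Nikulin's root invariant (Section~\ref{sec:root}), which has type $\tau$ when $Y$ is $\ttbar$-generic.

\begin{theorem}\label{thm:main}
For every complex Enriques surface $Y$,
\[
\nd(Y)=\begin{cases}
4&\text{if $\Sigma_Y$ has a component of type $E_8$,}\\
7&\text{if $\Sigma_Y$ has a component of type $E_7$,}\\
16-n&\text{if $\Sigma_Y$ has a component of type $D_n$ with $n=7,8,9$,}\\
10&\text{otherwise.}
\end{cases}
\]
Moreover, $\Fnd(Y)=\nd(Y)$ and $\Mnd(Y)=\min\{\nd(Y),9\}$.
\end{theorem}

In particular, $\nd(Y)$ is never $5$ or $6$. The theorem answers the three questions at the end of \cite{MRS25}.

\subsection{Computing the non-degeneracy invariant modulo two}
We show that $\nd(Y)$ depends only on the image $\Phi$ of $\Sigma_Y$ in the quadratic space $\mathrm{Num}(Y)\otimes\bF_2$. It is the maximal length of an isotropic sequence in this space with no pairwise sum in $\Phi$. The upper bounds then come from the pigeonhole principle. For instance, a component $E_8$ spans a subspace with four cosets, and no two members of the sequence can share a coset. The lower bounds come from three small configurations: one explicit sequence of ten vectors, the cuts of the complete graph on five vertices, and the extended Hamming code. From \cite{BS22} we use only the definition and numbering of the families, and we use no previously known value of $\nd$.

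Reduction modulo $2$ is a classical tool for Enriques surfaces \cite{BP83,Nik84}. The closest earlier work is that of Brandhorst and Gonz\'alez-Alonso \cite{BG24,BG25}. They use it to explain the counts of elliptic fibrations and smooth rational curves in \cite{BS22}, and Section~\ref{sec:root} follows them. Proposition~\ref{prop:criterion} is a variant of the theory of canonical isotropic sequences \cite{CD89,DK25}. The models of quadratic and symplectic spaces by even subsets are classical. Our contribution is the solution of the finite problem in Section~\ref{sec:computation}, together with Proposition~\ref{prop:FM}.

For Theorem~\ref{thm:family} we extend line bundles from the special fiber, as \cite{MRS25} does following Totaro. We then need only the semicontinuity of $h^0$ for finitely many line bundles, in place of a comparison of nef cones.

\section{Enriques surfaces, isotropic sequences, and the root invariant}

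\subsection{Enriques surfaces and lattices}
Let $S_Y=\mathrm{Num}(Y)\cong U\oplus E_8$, with root lattices taken negative definite. The space $V=S_Y/2S_Y$ carries the quadratic form $q(\overline x)=x^2/2 \bmod 2$, whose bilinear form $x\cdot y$ is non-degenerate. A vector $x\in V$ is \emph{singular} if $q(x)=0$, and \emph{nonsingular} otherwise. The words \emph{radical} and \emph{non-degenerate subspace} refer to the bilinear form. A \emph{hyperbolic plane} is spanned by two singular vectors with product $1$. Their sum is its only nonsingular vector.

An \emph{isotropic sequence} in $S_Y$ consists of primitive vectors $f_1,\dots,f_m$ with $f_i\cdot f_j=1-\delta_{ij}$. It is \emph{non-degenerate} if all $f_i$ are nef, that is, classes of half-fibers. Thus $\nd(Y)$ is the maximal length of a non-degenerate sequence. We use three standard facts.
\begin{itemize}
\item[(F1)] There is an isotropic sequence of length $10$, and its sum is divisible by $3$. The group $O(S_Y)$ has one orbit of isotropic sequences of each length $m\le10$ other than $9$, and two orbits of length $9$ \cite[Section~1.5]{CDL25}, \cite[Proposition~6.1.1]{DK25}.
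\item[(F2)] The map $O(S_Y)\to O(V,q)$ is surjective (\cite[Theorem~3.6.3]{Nik79} for $S_Y(2)$).
\item[(F3)] (Witt's theorem.) An isometry between two subspaces of a non-degenerate quadratic or symplectic space extends to the whole space \cite[Theorem~7.4]{Tay92}.
\end{itemize}
If $f_1,\dots,f_{10}$ is an isotropic sequence with sum $3\delta$, then the vectors $\delta-f_i-f_{10}$, $i\leq9$, form an isotropic sequence with sum $6\delta-8f_{10}$. On the other hand, $(f_1+\dots+f_9)\cdot f_{10}$ is odd. So one orbit of length $9$ consists of the sequences which extend to length $10$, and the other of those whose sum lies in $2S_Y$.

\subsection{Isotropic sequences modulo two}
An \emph{isotropic sequence in $V$} consists of singular vectors $x_1,\dots,x_m$ with $x_i\cdot x_j=1$ for $i\neq j$. Writing $x_I=\sum_{i\in I}x_i$, we have, modulo $2$,
\begin{equation}\label{eq:sums}
q(x_I)=\binom{|I|}{2},\qquad x_I\cdot x_J=|I|\,|J|+|I\cap J|.
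\end{equation}
If $x_I=0$ with $I\ne\emptyset$, then pairing with each $x_j$ shows that $|I|$ is odd and $I=\{1,\dots,m\}$, and $q(x_I)=0$ gives $m\equiv1\pmod 4$. Hence $m\le10$, and the $x_i$ are linearly independent unless $m\in\{1,5,9\}$ and their sum vanishes.

\begin{lemma}\label{lem:lift}
Every isotropic sequence in $V$ of length $m\neq1,5$ is the reduction of an isotropic sequence in $S_Y$.
\end{lemma}

\begin{proof}
By (F3), the independent sequences of a given length form one $O(V,q)$-orbit. So do the sequences of length $9$ with sum zero, since they are determined by their first eight members. We have seen that each of these orbits contains a reduction, so (F2) concludes.
\end{proof}

\subsection{The root invariant}\label{sec:root}
Let $\pi\colon X\to Y$ be the K3 cover and $\varepsilon$ its involution. The $\varepsilon$-invariant part of $S_X=\mathrm{Num}(X)$ is $\pi^*S_Y$. For $x\in S_X$, put $x_+=\pi_*x$ and $x_-=x-\varepsilon^*x$. Let $K=\{x_-\mid x\in S_X\}$, equipped with half the intersection form of $X$, written $(\ ,\ )$. Since $\pi^*x_+=x+\varepsilon^*x$, we have
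\begin{equation}\label{eq:pm}
x_+\cdot y_++(x_-,y_-)=2\,x\cdot y .
\end{equation}
Thus $K$ is an even lattice. Being orthogonal to $\pi^*S_Y$, it is negative definite of rank at most $10$. The vector $x_-$ determines $x$ up to adding some $\pi^*v$, which changes $x_+$ by $2v$. We get a homomorphism
\[
\xi\colon K\to V,\qquad x_-\mapsto\overline{x_+},
\]
and \eqref{eq:pm} gives $q(\xi(k))=(k,k)/2\bmod2$. Define
\[
\Sigma_Y=\{k\in K\mid (k,k)=-2\},\qquad \Phi=\xi(\Sigma_Y).
\]
Then $\Sigma_Y$ is an ADE root system of rank at most $10$. As it is stable under its reflections,
\begin{equation}\label{eq:closed}
a,b\in\Phi,\quad a\cdot b=1\quad\Longrightarrow\quad a+b\in\Phi.
\end{equation}
The next lemma is known \cite[Sections~2 and~3]{BG25}. We call a numerical class \emph{effective} if some effective divisor represents it.

\begin{lemma}\label{lem:roots}
The following hold:
\begin{enumerate}
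\item If $r\in S_Y$ is the class of a smooth rational curve, then $\overline r\in\Phi$.
\item If $r\in S_Y$ satisfies $r^2=-2$ and $\overline r\in\Phi$, then $r$ or $-r$ is effective.
\item If $k\in K$ and $(k,k)=-4$, then $\xi(k)\neq0$. In particular, $\xi$ is injective on $\Sigma_Y/{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth rational curve splits in $X$. If $x$ is one of the two components, then $x_+=r$ and $x^2=-2$, so $x_-\in\Sigma_Y$ by \eqref{eq:pm}. This is (1).

In (2), choose $x$ with $x_-\in\Sigma_Y$ and $x_+=r$. If (3) fails, choose $x$ with $x_-=k$ and $x_+=0$. In both cases $x^2=-2$ by \eqref{eq:pm}, so $x$ or $-x$ is effective by Riemann--Roch. Then $x_+$ or $-x_+$ is effective and nonzero. This proves (2), and is a contradiction in (3). Finally, two non-proportional roots with the same image have even product. They are therefore orthogonal, and their sum contradicts what we just proved.
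\end{proof}

\begin{definition}
An isotropic sequence $x_1,\dots,x_m$ in $V$ is \emph{free} if $x_i+x_j\notin\Phi$ for all $i\neq j$.
\end{definition}

\begin{proposition}\label{prop:criterion}
For an isotropic sequence $f_1,\dots,f_m$ in $S_Y$, each of the following conditions implies the next:
\begin{enumerate}
\item it is non-degenerate;
\item no $f_i-f_j$ with $i\neq j$ is effective;
\item its reduction is free;
\item some isometry of $S_Y$ takes it to a non-degenerate sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
The first implication holds because $f_i\cdot(f_i-f_j)=-1$. The second is Lemma~\ref{lem:roots}~(2).

Assume (3). After a global change of sign, the $f_i$ lie in the closure of the positive cone. Let $W^{\mathrm{nod}}_Y$ be the group generated by the reflections $s_r(x)=x+(x\cdot r)r$ in smooth rational curves. It preserves this cone, and it preserves $\Phi$ by Lemma~\ref{lem:roots}~(1) and \eqref{eq:closed}. Acting by it, we may assume that $h=\sum f_i$ has minimal degree in its orbit with respect to a fixed ample class. Then $h\cdot r\geq0$ for every smooth rational curve $r$.

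If some $f_i$ is not nef, then $f_i\cdot r<0$ for such an $r$, and so $f_j\cdot r>0$ for some $j$. This gives
\[
s_r(f_i)\cdot f_j=1+(f_i\cdot r)(f_j\cdot r)\leq0.
\]
Distinct primitive isotropic vectors in the closure of the positive cone have positive product. Hence $s_r(f_i)=f_j$ and $f_i\cdot r=-1$. So $f_i-f_j=r$, contradicting freeness.
\end{proof}

Together with Lemma~\ref{lem:lift}, this gives the reduction to a finite problem.

\begin{corollary}\label{cor:reduction}
Let $\mu$ be the maximal length of a free sequence in $V$. If $\mu\neq1,5$, then $\nd(Y)=\mu$.\qed
\end{corollary}

\subsection{The Fano and Mukai non-degeneracy invariants}\label{sec:FM}
Let $\Fnd(Y)$ be the largest number of nef members of an isotropic sequence of length $10$. Let $\Mnd(Y)$ be the corresponding number for non-extensible sequences of length $9$.

In \cite{MRS25} the maxima are taken over \emph{canonical} sequences only, which gives the same numbers. Indeed, a sequence with a nef member is $W^{\mathrm{nod}}_Y$-equivalent to a canonical one, and every member of the latter is $W^{\mathrm{nod}}_Y$-equivalent to one of its nef members \cite[Proposition~6.1.5]{DK25}. An orbit contains at most one nef class, so the nef members of the original sequence reappear in the canonical one.

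\begin{proposition}\label{prop:FM}
We have $\Fnd(Y)=\nd(Y)$ and $\Mnd(Y)=\min\{\nd(Y),9\}$.
\end{proposition}

\begin{proof}
The inequalities $\leq$ are clear, and so is $\Fnd(Y)=10$ when $\nd(Y)=10$. By (F1), a sequence of length at most $8$ is part of a sequence of length $10$ and of a non-extensible one of length $9$. It remains to show that if one orbit of length $9$ contains a non-degenerate sequence, then so does the other.

Let $x_1,\dots,x_9$ be the reduction of such a sequence, and let $s$ be its sum. If $s\neq0$, put $u=s$. If $s=0$, extend $x_1,\dots,x_8$ to an isotropic sequence $x_1,\dots,x_8,y,y'$, and put $u=x_1+\dots+x_8+y$. By \eqref{eq:sums}, in both cases $u$ is nonzero, singular, and orthogonal to all the $x_i$.

Join two indices $i,j$ by an edge if $x_i+x_j+u\in\Phi$. If $j$ were joined to two indices $i\ne i'$, then \eqref{eq:closed} would give $x_i+x_{i'}\in\Phi$, contrary to freeness. So the edges are disjoint. Since $9$ is odd, some index $j$ lies on no edge. Replacing $x_j$ by $x_j+u$ gives a free sequence with sum $s+u$, and exactly one of $s$ and $s+u$ is zero. Now apply Lemma~\ref{lem:lift} and Proposition~\ref{prop:criterion}.
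\end{proof}

\section{The non-degeneracy invariant in families}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Choose line bundles $F_1,\dots,F_m$ on $Y_0$ whose classes form a non-degenerate sequence, with $m=\nd(Y_0)$. The Picard scheme of $\mathcal Y/T$ exists and represents the \'etale sheafification of the Picard functor. It is smooth over $T$ at the points above $0$, because $H^2(Y_0,\mathcal O_{Y_0})=0$ \cite[Theorem~9.4.8 and Proposition~9.5.19]{Kle05}. So there is an \'etale neighborhood $(T',0')\to(T,0)$ over which the $F_i$ extend to line bundles $\mathcal F_i$. Their fiberwise intersection numbers are locally constant.

By Proposition~\ref{prop:criterion}, the finitely many line bundles
\[
\mathcal F_i\otimes\mathcal F_j^{-1},\qquad \mathcal F_i\otimes\mathcal F_j^{-1}\otimes\omega_{\mathcal Y_{T'}/T'}\qquad(i\neq j)
\]
have no nonzero sections on $Y_0$. By semicontinuity, after shrinking $T'$ around $0'$ the same holds on every fiber. The only numerically trivial line bundles on an Enriques surface are $\mathcal O$ and $\omega$. Hence the $\mathcal F_i$ satisfy Proposition~\ref{prop:criterion}~(2) on every fiber, and $\nd(Y_t)\geq m$ for all $t\in T(\bC)$ in the open image of $T'$. The claims for $\Fnd$ and $\Mnd$ follow from Proposition~\ref{prop:FM}.
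\end{proof}

\section{Computation of the non-degeneracy invariant}\label{sec:computation}

Call an irreducible component $C$ of $\Sigma_Y$ \emph{large} if it has type $E_7$, $E_8$, or $D_n$ with $n\geq6$. There is at most one, since $\Sigma_Y$ has rank at most $10$. Put $N(E_8)=4$, $N(E_7)=7$, and $N(D_n)=16-n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the maximal length of a free sequence. If there is a large component $C$, then it is not of type $D_{10}$ by Lemma~\ref{lem:normal}, and $\mu=N(C)$ by Propositions~\ref{prop:lower} and~\ref{prop:upper} below. Otherwise, $\mu=10$ by Proposition~\ref{prop:ten}. We conclude by Corollary~\ref{cor:reduction} and Proposition~\ref{prop:FM}.
\end{proof}

\subsection{Coordinates and normal forms}
Let $H$ be the space of even subsets of $\{1,\dots,9\}$ under symmetric difference, with $q(v)=|v|/2$ and $v\cdot v'=|v\cap v'|$ modulo $2$. We write subsets as strings of digits. Let $e,e'$ be singular vectors spanning a hyperbolic plane. In $\langle e,e'\rangle\perp H$ consider
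\begin{equation}\label{eq:sequence}
x_1=e',\qquad x_i=e+e'+v_i\quad(2\leq i\leq4),\qquad x_i=e+v_i\quad(5\leq i\leq10),
\end{equation}
where the $v_i$ are arranged in two blocks:
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccc|cccccc}
i&1&2&3&4&5&6&7&8&9&10\\ \hline
v_i&\emptyset&124578&134679&235689&1469&2457&3568&3589&2478&1679\\
v_i\cap789&\emptyset&78&79&89&9&7&8&89&78&79
\end{array}
\]
Two distinct nonempty sets in the same block have odd intersection. Sets in different blocks have even intersection: those in the first block are unions of the triples $147$, $258$, $369$, which those in the second meet evenly. It follows that \eqref{eq:sequence} is an isotropic sequence of length $10$. Such a sequence is a basis, and it determines the quadratic form by \eqref{eq:sums}. We may therefore identify $V$ with $\langle e,e'\rangle\perp H$.

Let $W_n$ be the span of $e$ and the even subsets of $\{1,\dots,n\}$. Let $\Phi_n\subseteq W_n$ consist of the vectors whose $H$-component has size $2$.

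\begin{lemma}\label{lem:normal}
Let $C$ be a large component, and let $W$ be the span of $\xi(C)$. Up to an isometry of $V$, one of the following holds:
\begin{enumerate}
\item $C=D_n$ with $6\leq n\leq9$, $W=W_n$, and $\xi(C)=\Phi_n$;
\item $C=D_8$, $W=W_7$, and $\xi(C)$ contains all nonsingular vectors of $W$;
\item $C=E_8$, $W=W_7+\langle e'\rangle$, and $\xi(C)$ contains all nonsingular vectors of $W$;
\item $C=E_7$, $W=W_6+\langle e'\rangle$, and $\xi(C)$ contains all nonsingular vectors of $W$ except the generator $a=123456$ of its radical.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjection $\bZ C\otimes\bF_2\to W$ preserves $q$, so its kernel consists of singular vectors in the radical. By (F3), it suffices to identify the pair $(W,\xi(C))$ up to isometry.

Write the roots of $D_n$ as $\pm\epsilon_i\pm\epsilon_j$. The assignment $\epsilon_i-\epsilon_j\mapsto\{i,j\}$, $2\epsilon_1\mapsto e$ identifies $\bZ C\otimes\bF_2$ with $W_n$, and the classes of roots with $\Phi_n$. (For $n=10$, read $W_n$ as an abstract quadratic space.) The radical is $\langle e\rangle$ for $n$ odd, and $\langle e,s\rangle$ with $s=\{1,\dots,n\}$ for $n$ even. By Lemma~\ref{lem:roots}~(3), $e$ is not in the kernel. As $q(s)=q(s+e)=n/2$, the kernel is trivial for $n\neq8$. This excludes $n=10$, because $V$ is non-degenerate. For $n\le9$, a trivial kernel gives (1).

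If $n=8$ and the kernel is generated by $s$ or $s+e$, then $W_7$ maps isomorphically to $W$. The nonsingular vectors of $W_8$ form the set $\Phi_8\cup(\Phi_8+s)$, whose two parts have the same image. This is (2).

For $E_8$, the space $\bZ C\otimes\bF_2$ is isometric to the complement of a hyperbolic plane in $V$. So is $W_7+\langle e'\rangle=\langle12345678,12345679\rangle^\perp$. Its $120$ nonsingular vectors are the images of the $120$ pairs of roots.

For $E_7$, both $\bZ C\otimes\bF_2$ and $W_6+\langle e'\rangle$ have dimension $7$ and a radical generated by a nonsingular vector. There is only one such quadratic space, and it has $64$ nonsingular vectors. The $63$ pairs of roots have distinct images outside the radical, which gives (4).
\end{proof}

\subsection{Surfaces with a large component}
We keep the notation and the four cases of Lemma~\ref{lem:normal}.

\begin{proposition}\label{prop:lower}
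The first $N(C)$ members of \eqref{eq:sequence} form a free sequence.
\end{proposition}

\begin{proof}
If $i,j$ lie in different blocks, then $(x_i+x_j)\cdot e=1$, so $x_i+x_j$ lies in no $W_n$ and in no $W_n^\perp$. If $i\neq j$ lie in the same block, then $v_i+v_j$ has size $6$, with three exceptions:
\begin{equation}\label{eq:three}
v_7+v_8=69,\qquad v_6+v_9=58,\qquad v_5+v_{10}=47.
\end{equation}

The components of $\Sigma_Y$ other than $C$ map to $W^\perp\subseteq W_6^\perp$. The $H$-component of a vector of $W_6^\perp$ contains $123456$ or is disjoint from it. So $x_i+x_j\in W_6^\perp$ would force $v_i+v_j=123456$ with $i,j$ in the same block. This does not happen, since the sets $v_i\cap789$ are distinct within each block.

It remains to avoid $\xi(C)$. In case (1), \eqref{eq:three} shows that $x_i+x_j\notin\Phi_n$ for $i,j\leq16-n$. In the other cases, the last row of the table shows that $x_i+x_j\notin W$ for distinct $i,j\leq N(C)$. In (2) and (3), this is because the sets $v_i\cap89$ are distinct for $1\le i\leq4$, and also for $5\leq i\leq8$. In (4), it is because the sets $v_i\cap789$ are distinct for $i\leq7$.
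\end{proof}

\begin{proposition}\label{prop:upper}
Every free sequence $y_1,\dots,y_m$ satisfies $m\leq N(C)$.
\end{proposition}

\begin{proof}
We distribute the $y_i$ among the $2^{10-\dim W}$ cosets of $W$, renumbering them as convenient. If two share a coset, their sum is a nonsingular vector of $W$ outside $\xi(C)$. Recall that a nonempty sum of an even number of the $y_i$ is never zero.

\emph{Cases (2) and (3).} No two members share a coset, so $m\leq8$ and $m\leq4$, respectively.

\emph{Case (1).} There is nothing to prove for $n=6$. If $y_i,y_j$ share a coset, the $H$-component of $y_i+y_j$ has size $6$. Its complement is a triple $T_{ij}\supseteq\{n+1,\dots,9\}$. If $y_k$ is a third member of that coset, then $T_{ij}+T_{ik}$ is the $H$-component of $y_j+y_k$. It has size $6$, so $T_{ij}\cap T_{ik}=\emptyset$.

For $n=9$, it follows that each of the two cosets has at most four members. If one has four, the three triples at any of these members partition $\{1,\dots,9\}$. The sum of the four members then lies in $W$ and has zero $H$-component, so it equals $e$. If both cosets had four members, the sum of all eight would vanish. Hence $m\leq7$.

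For $n\leq8$ all triples contain $9$, so a coset has at most two members. For $n=8$ there are four cosets, and $m\leq8$.

Let $n=7$ and suppose $m=10$. There are eight cosets, so two disjoint pairs, say $y_1,y_2$ and $y_3,y_4$, each share a coset. The vectors $y_1+y_2$ and $y_3+y_4$ are orthogonal, whereas distinct $6$-subsets of $\{1,\dots,7\}$ are not. So their $H$-components agree, and $y_1+y_2+y_3+y_4=e$. The remaining six members then lie in $e^\perp$, which is a union of four cosets. Two of them, say $y_5,y_6$, share a coset, and the same reasoning gives $y_1+y_2+y_5+y_6=e$. Thus $y_3+y_4+y_5+y_6=0$, a contradiction.

\emph{Case (4).} It suffices to exclude $m=8$. If $y_1,y_2$ share a coset, then $y_1+y_2=a$. The remaining six members lie in the four cosets making up $a^\perp$. So a second pair has sum $a$, which is impossible.

Hence the $y_i$ represent all eight cosets. Their span has dimension $8$ and $W^\perp$ has dimension $3$, so some $y_I\neq0$ lies in $W^\perp$. Pairing with $y_I$ is a nonzero linear form on $V/W$. By \eqref{eq:sums}, the classes of the $y_i$ with $i\in I$ form one of its two level sets. This is an affine plane, so $|I|=4$ and the four classes add up to zero. Therefore $y_I$ is a nonzero singular vector of $W\cap W^\perp=\{0,a\}$, contradicting $q(a)=1$.
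\end{proof}

\subsection{Surfaces without a large component}
Here we first choose the sum $\sigma$ of the sequence. For $\sigma\in V$, write $\Phi_\sigma=\Phi\cap\sigma^\perp$.

\begin{lemma}\label{lem:codes}
A free sequence of length $10$ exists if some nonsingular $\sigma\in V$ satisfies one of the following:
\begin{itemize}
\item[(A)] there is a non-degenerate subspace $P\subseteq\sigma^\perp$ of dimension $4$ such that $\Phi_\sigma\subseteq(P+\langle\sigma\rangle)\cup P^\perp$;
\item[(B)] the elements of $\Phi_\sigma$ are pairwise orthogonal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the $8$-dimensional symplectic space of even subsets of a $10$-element set modulo complementation, with form $|I\cap J|\bmod2$. Call the class of a $2$-element subset a \emph{pair}. By \eqref{eq:sums}, the sum of an isotropic sequence $y_1,\dots,y_{10}$ is nonsingular, and by (F3) we can take it to be $\sigma$. Then $I\mapsto y_I$ is a symplectic isomorphism $\mathcal E\to\sigma^\perp/\langle\sigma\rangle$.

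Every symplectic isomorphism arises in this way. Indeed, a symplectic automorphism of $\sigma^\perp/\langle\sigma\rangle$ lifts to a linear automorphism $g$ of $\sigma^\perp$ fixing $\sigma$. The function $\ell=q\circ g+q$ is linear, so $x\mapsto g(x)+\ell(x)\sigma$ is a lift preserving $q$. It extends to $V$ by (F3). Since $y_i+y_j\in\sigma^\perp$, it now suffices to identify $\sigma^\perp/\langle\sigma\rangle$ with $\mathcal E$ symplectically, so that the image of $\Phi_\sigma$ contains no pair.

For (A), view the ten elements as the edges of the complete graph on five vertices. The five stars of the vertices add up to zero, and any two share one edge. So they span a non-degenerate subspace $P_0\subseteq\mathcal E$ of dimension $4$. Its nonzero elements are cuts, with $4$ or $6$ edges, so it contains no pair. Neither does $P_0^\perp$, because for any two edges some vertex lies on exactly one. By (F3), we can identify the image of $P$ with $P_0$.

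For (B), the elements of $\Phi_\sigma$ lift to pairwise orthogonal roots of $K$, so there are at most ten of them. Their images lie in a Lagrangian subspace $\Lambda$, and miss one of its fifteen nonzero vectors, say $z$. View eight of the ten elements as the points of $\bF_2^3$. The supports of the affine functions on $\bF_2^3$ (the extended Hamming code) give a Lagrangian $\Lambda_0\subseteq\mathcal E$. They have sizes $0$, $4$, and $8$, so the only pair in $\Lambda_0$ is the class $z_0$ of the set of size $8$. By (F3), we can identify $(\Lambda,z)$ with $(\Lambda_0,z_0)$.
\end{proof}

\begin{proposition}\label{prop:ten}
If $\Sigma_Y$ has no large component, there is a free sequence of length $10$.
\end{proposition}

\begin{proof}
Suppose first that some component $C$ has type $A_n$ with $n\geq4$, $D_5$, or $E_6$. We verify (A), with $P$ spanned by the image of a subsystem $A_4\subseteq C$. This subspace is non-degenerate of dimension $4$, since $A_4$ has odd discriminant. The other components map to $P^\perp$, so only $\xi(C)$ needs attention.
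\begin{itemize}
\item For $A_4$, take any nonsingular $\sigma\in P^\perp$.
\item For $D_5$, we have $\xi(C)\subseteq P+\langle z\rangle$, where $z=\xi(2\epsilon_1)\in P^\perp$ is singular and nonzero. Let $\sigma$ be the nonsingular vector of a hyperbolic plane in $P^\perp$ containing $z$. Then $\sigma\cdot z=1$, so $\xi(C)\cap\sigma^\perp\subseteq P$.
\item For $A_n$ with $n\geq5$, write the roots as $\epsilon_i-\epsilon_j$, and take $A_4\subseteq A_5$ on the first five and six indices. Let $\sigma=\xi(\epsilon_1-\epsilon_2+\epsilon_3-\epsilon_4+\epsilon_5-\epsilon_6)$. It is nonsingular and orthogonal to $P$, and $\xi(A_5)$ spans $P+\langle\sigma\rangle$. The image of $\epsilon_i-\epsilon_j$ is orthogonal to $\sigma$ only if $i,j\leq6$ or $i,j>6$. It then lies in $P+\langle\sigma\rangle$ or in $P^\perp$, respectively.
\item For $E_6$, fix a root $\rho$. The roots orthogonal to it form an $A_5$, from which we define $P$ and $\sigma$ as above. In the non-degenerate $6$-dimensional span of $\xi(C)$, both $\sigma$ and $\xi(\rho)$ are orthogonal to the hyperplane $P+\langle\sigma\rangle$. So $\sigma=\xi(\rho)$, and $\xi(C)\cap\sigma^\perp=\xi(A_5)\cup\{\sigma\}\subseteq P+\langle\sigma\rangle$.
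\end{itemize}

Otherwise, all components have type $A_1$, $A_2$, $A_3=D_3$, or $D_4$. Let $C_1,\dots,C_k$ be those not of type $A_1$. By the description of $D_n$ modulo $2$ in the proof of Lemma~\ref{lem:normal}, $\xi(C_i)$ spans a space $Q_i\perp Z_i$. Here $Q_i$ is a non-degenerate plane whose three nonzero vectors are nonsingular, and $Z_i$ is totally singular of dimension at most $2$. Put
\[
M=(Q_1+\dots+Q_k)^\perp,\qquad Z=Z_1+\dots+Z_k\subseteq M\cap Z^\perp.
\]
Choose nonzero $a_i\in Q_i$ and any $v\in M\cap Z^\perp$, and let $\sigma=a_1+\dots+a_k+v$. Then $\xi(C_i)\cap\sigma^\perp\subseteq a_i+Z_i$, so the elements of $\Phi_\sigma$ are pairwise orthogonal. Since $q(\sigma)=k+q(v)$, condition (B) can be met unless $k$ is even and $M\cap Z^\perp$ is totally singular.

In that remaining situation there is no component $A_1$, as it would give a nonsingular vector in $M\cap Z^\perp$. Moreover $M\cap Z^\perp=Z$, so $\dim Z=5-k$. As $\dim Z\leq2k$, we have $k=2$ or $4$, and we verify (A).
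\begin{itemize}
\item If $k=4$, then $M$ is a hyperbolic plane containing the line $Z$. Let $\sigma$ be its nonsingular vector. Then $\Phi_\sigma\subseteq\bigcup Q_i$, and we take $P=Q_1+Q_2$.
\item If $k=2$, choose a basis $z_1,z_2,z_3$ of $Z$ with $Z_i\subseteq\langle z_i,z_3\rangle$ for $i=1,2$. Write $M=U_1\perp U_2\perp U_3$ with hyperbolic planes $U_i\ni z_i$, and let $\sigma$ be the nonsingular vector of $U_3$. Then $\xi(C_i)\cap\sigma^\perp\subseteq Q_i+U_i$, and we take $P=Q_1+U_1$.\qedhere
\end{itemize}
\end{proof}

\section{The \texorpdfstring{$\ttbar$}{(tau, tau-bar)}-generic Enriques surfaces}

Let $Y$ be $\ttbar$-generic. We need only one of the conditions in the definition \cite[Section~1.1]{BS22}. There is a root sublattice $R\subseteq S_Y$ of type $\tau$, with primitive closure of type $\overline\tau$, and an identification of $S_X$ with
\[
M_R=\{(v+w/2,\,w/2)\mid v\in S_Y,\ w\in R\}\subseteq(S_Y(2)\oplus R(2))\otimes\mathbb Q
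\]
under which $\pi^*v=(v,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The involution $\varepsilon$ acts as $+1$ on the first summand and as $-1$ on the second. For $x=(v+w/2,w/2)$ we get $x_+=2v+w$ and $x_-=(0,w)$. Hence $K=R$, the map $\xi$ is reduction modulo $2S_Y$, and $\Sigma_Y$ has type $\tau$. The rows of \cite[Table~1]{BS22} in which $\tau$ has a component $D_7$, $D_8$, $D_9$, $E_7$, or $E_8$ are
\[
\begin{array}{c|c|c|c|c}
D_7&D_8&D_9&E_7&E_8\\ \hline
84,121,158&143,144,171&184&85,122,123,159,176&145,172
\end{array}
\]
The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Suppose that $M_R$ only embeds in $S_X$, compatibly with $\pi^*$. The same computation shows that $\Phi$ contains the reductions of the roots of $R$. Enlarging $\Phi$ creates no new free sequences, so $\nd$, $\Fnd$, and $\Mnd$ are bounded by their $\ttbar$-generic values. This recovers \cite[Theorem~1.2]{MRS25} without moduli of lattice-polarized K3 surfaces.
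\end{remark}

\end{document}
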